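\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\calN}{\mathcal N}
\newcommand{\calH}{\mathcal H}
\newcommand{\defeq}{\coloneqq}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\normin}[1]{\left\lVert #1\right\rVert_{\mathrm{inj}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thr}{thr}
\DeclareMathOperator{\Var}{Var}

\title{A Short Proof of Norm Bounds for Sparse Random Tensors\\
and of the Spectral Gap of Random Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

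\begin{document}
\maketitle

\begin{abstract}
Lucca and Pesenti (2026) proved a dimension-free bound on the injective norm
of sparse random tensors. They deduced that, for $r\ge3$, a random $r$-uniform
hypergraph on $n$ vertices has a spectral gap once it has many more than
$n^{r/2}$ hyperedges. We give an elementary proof of their theorem in under two
pages. It includes the tail bound, improves the dependence on $r$, and needs no
relation between $r$ and $n$.

Up to a quadratic error, we write the multilinear form as an integral over
thresholded copies of the test vector. A plain union bound controls the
integrand, and the largest fiber controls the error. There is no split into
light and heavy entries. Half a page more gives the main estimate behind the
tensor version of Seginer's theorem, recently proved by Lin and Lu.
\end{abstract}

\section{Introduction}\label{sec:intro}

How much work does it take to show that a sparse random hypergraph has a small
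second eigenvalue? The existing arguments rely on a multiscale analysis of the
test vectors or on a careful selection of their coordinates. The purpose of
this paper is to show that one identity and two union bounds are enough.

We use the second eigenvalue of Friedman and Wigderson~\cite{FW95}, in the
setting of Lucca and Pesenti~\cite{LP26}.

\begin{definition}[Erd\H{o}s--R\'enyi model]
Declare each $r$-element subset of $[n]\defeq\{1,\ldots,n\}$ to be a hyperedge
with probability $p$, independently of the others. Let $T_{i_1,\ldots,i_r}$ be
the indicator that $\{i_1,\ldots,i_r\}$ is a hyperedge. We write $\calH_r(n,p)$
for the law of the tensor $T\in(\R^n)^{\otimes r}$.
\end{definition}

\begin{definition}[Injective norm and fibers]
For a real tensor $A$ of order $r$, set
\[
  \normin{A}\defeq\max_{\|x_1\|_2=\cdots=\|x_r\|_2=1}
  \left|\langle A,x_1\otimes\cdots\otimes x_r\rangle\right|.
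\]
A \emph{fiber} of $A$ is a vector obtained by fixing all indices but one. We
denote by $\Phi(A)$ the largest Euclidean norm of a fiber.
\end{definition}

For $T\sim\calH_r(n,p)$, the \emph{second eigenvalue} is $\normin{T-\E T}$, and
the \emph{spectral gap} is $\normin{T}-\normin{T-\E T}$.

\subsection{The spectral gap of Erd\H{o}s--R\'enyi hypergraphs}

The gap never exceeds $\normin{\E T}\le pn^{r/2}$. Lucca and Pesenti showed that
this bound is asymptotically attained whenever it diverges.

\begin{theorem}[{Spectral gap \cite[Theorem 1.3]{LP26}; consequence of
Theorem~\ref{thm:main}}]\label{thm:gap}
Fix $r\ge3$ and suppose that $pn^{r/2}\to\infty$ as $n\to\infty$. With
probability tending to one, $T\sim\calH_r(n,p)$ satisfies
\[
  \normin{T}-\normin{T-\E T}=(1-o(1))\,pn^{r/2}.
\]
\end{theorem}

Earlier estimates of the second eigenvalue, such as those of~\cite{FW95,ZZ21},
lose powers of $\log n$ and so do not reach this threshold.

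\subsection{Concentration of sparse and i.i.d.\ tensors}

Theorem~\ref{thm:gap} rests on the following estimate, which is the main
theorem of~\cite{LP26}.

\begin{theorem}[Sparse random tensors; see Theorem~\ref{thm:main}]
\label{thm:sparse}
Let $n,r\ge2$, $\eps\in(0,1)$ and $L\ge1$. Suppose that the entries of
$T\in(\R^n)^{\otimes r}$ are independent, lie in $[-1,1]$, and are each nonzero
with probability at most $Ln^{-1-\eps}$. Then, for all $t>0$,
\[
  \E\normin{T-\E T}\lesssim Lr^3+\frac{r^2}{\eps}
  \qquad\text{and}\qquad
  \Pr\left(\normin{T-\E T}\gtrsim Lr^3+\frac{r(r+t)}{\eps}\right)\le n^{-t}.
\]
\end{theorem}

In \cite[Theorem 3.1]{LP26} the two bounds are $Lr^4/\eps$ and
$Lr^3(r+t)/\eps$, under the further assumptions $n\ge5$ and
$r\le\eps\log n/(5\log\log n)$. Theorem~\ref{thm:sparse} therefore contains that
result. It also contains the extension to all $r$ in
\cite[Corollary 4.2]{LP26}, which was derived there with the help of a theorem
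of Boedihardjo~\cite{Boe24}. The version for unbounded entries,
\cite[Theorem 1.4]{LP26}, follows by truncation
(Corollary~\ref{cor:unbounded}).

We know of four earlier routes to dimension-free bounds in this regime. The
first three follow Kahn and Szemer\'edi~\cite{FKS89}: they handle the small
terms of the multilinear form by Bernstein's inequality, and spend most of
their effort on the large terms. Lucca and Pesenti~\cite{LP26} dominate the
large terms by convex combinations drawn from $r+1$ families of specially
normalized indicator tensors. Zhou and Zhu~\cite{ZZ26} use a dyadic
decomposition and a discrepancy estimate for many boxes at once. They obtain
sharp bounds for Bernoulli tensors of fixed order at every sparsity. Lin and
Lu~\cite{LL26} start from the first-order conditions at a maximizer, prune its
coordinates by an iterative deletion procedure, and round what survives. The
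fourth route, due to Dai and Wang~\cite{DW26}, goes through generic chaining
for inhomogeneous Gaussian tensors.

The work of Lin and Lu extends Seginer's theorem~\cite{Seg00} from matrices to
tensors. This had been proved in~\cite{LP26} under a moment assumption, and
conjectured there in general \cite[Conjecture 1.8]{LP26}. Our two main lemmas
give a short proof of this result as well.

\begin{theorem}[Seginer's theorem for tensors \cite{LL26}; consequence of
Theorem~\ref{thm:variance}]\label{thm:seginer}
If $T\in\R^{n_1\times\cdots\times n_r}$ has i.i.d.\ integrable mean-zero
entries, then
\[
  \E\Phi(T)\le\E\normin{T}\lesssim r^2\,\E\Phi(T).
\]
\end{theorem}

Lin and Lu obtain the optimal factor $\sqrt{r\log r}$ in place of $r^2$, and we
do not recover it. Here, as in the rest of the paper, our contribution is the
proof.

\subsection{Proof idea: thresholding with a quadratic correction}

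Let $A=T-\E T$. We must bound $\sum_I A_Ix^I$ over a grid of test vectors $x$,
where $x^I$ is the product of the $r$ coordinates of $x$ that the index $I$
selects. There are two steps.

\begin{enumerate}
\item Divide each term by the smallest squared coordinate that it involves, and
call the result $Z_I$. Now erase all coordinates with $x_v^2\le s$, sum the
surviving $Z_I$, and integrate over $s$. This returns exactly
$\sum_I A_Ix^I$. The number of surviving coordinates integrates to
$\|x\|_2^2\le r$. So we would like to bound $\sum_I Z_I$ by a constant times the
size $k$ of the support of $x$.

\item A few large $Z_I$ can spoil such a bound, so we replace $Z_I$ by
$Z_I-Z_I^2$. After integration, this costs at most $r\Phi(A)^2$. The corrected
terms are bounded above, and sparsity lets us take their exponential moment at
$\lambda=\eps\log n$. This gives failure probability $n^{-Ck}$, which beats the
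number of grid vectors with $k$ nonzero coordinates.
\end{enumerate}

The closest earlier argument is that of Lin and Lu \cite[Section 3]{LL26}. They
already weight the terms by reciprocals of squared coordinates, bound the
resulting sum of squares by $r\Phi(A)^2$, and organize a union bound by support
size. What we add is the thresholding identity and the quadratic correction.
Together, these remove the separate treatment of small and large terms, the
analysis of a maximizer, the deletion procedure, and the second discretization.

Both devices have classical relatives. Integrating over the level sets of
$x_v^2$ is the usual step in the proof of Cheeger's inequality. Subtracting a
square in the exponent is standard in the theory of self-normalized
sums~\cite{BT08,Del09}.

\subsection{Organization of the paper}

Section~\ref{sec:prelims} fixes notation and proves two elementary facts.
Section~\ref{sec:main} proves Theorems~\ref{thm:gap} and~\ref{thm:sparse}, and
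uses no outside result. The remaining sections are supplements:
Section~\ref{sec:extensions} treats unbounded entries, and
Section~\ref{sec:iid} proves Theorem~\ref{thm:seginer}. Two known lemmas needed
only for these supplements are proved in Appendix~\ref{sec:aux}.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Asymptotic notation:} The symbols $\lesssim$ and $\gtrsim$ hide
universal constants, and a subscript lists any parameter on which the constant
depends. Logarithms are natural, and $n,r\ge2$ throughout.

\paragraph{Tensor notation:} The norms $\|A\|_1$, $\|A\|_2$ and $\|A\|_\infty$
are taken entrywise. Let $V\defeq[r]\times[n]$. We regard a tuple
$x=(x_1,\ldots,x_r)$ of vectors in $\R^n$ as one vector $(x_v)_{v\in V}$, and
we identify an index $I=(i_1,\ldots,i_r)\in[n]^r$ with the subset
$\{(1,i_1),\ldots,(r,i_r)\}$ of $V$. For $S\subseteq V$, put
$x^S\defeq\prod_{v\in S}x_v$. Thus
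\[
  \langle A,x_1\otimes\cdots\otimes x_r\rangle=\sum_{I\in[n]^r}A_Ix^I .
\]

\begin{definition}[Threshold]
For $x\in\R^V$ and $s\ge0$, let $\thr_s(x)$ be the vector obtained from $x$ by
setting to zero every coordinate with $x_v^2\le s$.
\end{definition}

\paragraph{Discretization:} We use the standard grid from the
Kahn--Szemer\'edi method~\cite{FKS89,FO05}:
\[
  \delta\defeq\frac1{2r\sqrt n},\qquad
  \calN\defeq\left\{x\in(\delta\Z)^V:\ \|x_j\|_2\le1\text{ for all }j\in[r]\right\}.
\]
If $x\in\calN$, then $\thr_s(x)\in\calN$ for every $s\ge0$.

\begin{lemma}[Grid approximation]\label{lem:net}
Every $A\in(\R^n)^{\otimes r}$ satisfies
$\normin{A}\le2\max_{x\in\calN}\sum_IA_Ix^I$.
\end{lemma}

\begin{proof}
Take unit vectors with $\langle A,y_1\otimes\cdots\otimes y_r\rangle=\normin A$,
and round their coordinates toward zero to multiples of $\delta$. This gives
$x\in\calN$ with $\|x_j-y_j\|_2\le1/(2r)$ for all $j$. Replace the $y_j$ by the
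$x_j$ one at a time. Each of the $r$ replacements changes the form by at most
$\normin A/(2r)$.
\end{proof}

\paragraph{Exponential moments:} The next lemma is a variant of the estimate
behind Bennett's inequality~\cite{Ben62}. The term $-Z^2$ takes the place of a
boundedness assumption.

\begin{lemma}[Quadratic correction]\label{lem:scalar}
If $Z$ has mean zero and finite variance, then for all $\lambda\ge0$,
\[
  \E e^{\lambda(Z-Z^2)}\le\exp\left(\lambda e^\lambda\,\E Z^2\right).
\]
\end{lemma}

\begin{proof}
It suffices to show that
$e^{\lambda(z-z^2)}\le1+\lambda z+\lambda e^\lambda z^2$ for all real $z$. If
$|z|\ge1$, the left side is at most $1$ and the right side is at least $1$. If
$|z|\le1$, the left side is at most
$e^{\lambda z}\le1+\lambda z+z^2\sum_{k\ge2}\lambda^k/k!$, and the last sum is
at most $\lambda e^\lambda$.
\end{proof}

\section{Sparse tensors with independent entries}\label{sec:main}

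We prove Theorem~\ref{thm:sparse} with explicit constants and under a weaker
hypothesis. Indeed, an entry with values in $[-1,1]$ satisfies
$\Var T_I\le\Pr(T_I\ne0)$.

\begin{theorem}[Injective norm of sparse random tensors]\label{thm:main}
Let $n,r\ge2$ and $\eps,L>0$. Suppose that the entries of
$T\in(\R^n)^{\otimes r}$ are independent, lie in $[-1,1]$, and have variance at
most $Ln^{-1-\eps}$. Then, for all $t\ge0$,
\[
  \Pr\left(\normin{T-\E T}>9Lr^3+\frac{24r^2+10rt}{\eps}\right)\le n^{-t}.
\]
Moreover, $\E\normin{T-\E T}\le9Lr^3+32r^2/\eps$.
\end{theorem}

\subsection{Application to the spectral gap}

The deduction of Theorem~\ref{thm:gap} is essentially the one in~\cite{LP26}.

\begin{proof}[Proof of Theorem~\ref{thm:gap} from Theorem~\ref{thm:main}]
Let $U$ agree with $T$ on the indices with $i_1<\cdots<i_r$ and vanish
elsewhere. Then $U$ has independent entries, and $T$ is the sum of the $r!$
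tensors obtained by permuting the modes of $U$. Apply Theorem~\ref{thm:main} to
$U$ with $\eps=1/4$, $L=pn^{5/4}$ and $t=1$. With probability at least $1-1/n$,
\[
  \normin{T-\E T}\le r!\,\normin{U-\E U}\lesssim_r 1+pn^{5/4}=o(pn^{r/2}),
\]
since $r\ge3$ and $pn^{r/2}\to\infty$. Testing against constant vectors gives
\[
  pn^{-r/2}\,n(n-1)\cdots(n-r+1)\le\normin{\E T}\le\|\E T\|_2\le pn^{r/2},
\]
so $\normin{\E T}=(1-o(1))pn^{r/2}$. By the triangle inequality, the spectral
gap lies between $\normin{\E T}-2\normin{T-\E T}$ and $\normin{\E T}$.
\end{proof}

\subsection{Proof of \texorpdfstring{Theorem~\ref{thm:main}}{the main theorem}}

Fix a tensor $A\in(\R^n)^{\otimes r}$. For $x\in\calN$ and indices
$I\subseteq\supp x$, define
\[
  \mu_I(x)\defeq\min_{v\in I}x_v^2,\qquad
  w_I(x)\defeq\frac{x^I}{\mu_I(x)},\qquad
  F(x)\defeq\sum_{I\subseteq\supp x}\left(A_Iw_I(x)-A_I^2w_I(x)^2\right).
\]
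An empty sum is zero, so $F(0)=0$. The first lemma is deterministic and reduces
the injective norm to $F$. The second controls $F$ at a single point.

\begin{lemma}[Thresholding]\label{lem:threshold}
For every $A\in(\R^n)^{\otimes r}$,
\[
  \normin A\le2r\,\Phi(A)^2+2\max_{x\in\calN}\int_0^\infty F(\thr_s(x))\diff s .
\]
\end{lemma}

\begin{lemma}[Exponential moment]\label{lem:moment}
Suppose that $A$ has independent mean-zero entries of variance at most
$\sigma^2$. Let $x\in\calN$ and $a>0$ be such that $|x_v|\ge a$ for all
$v\in\supp x$. Then, for all $\lambda\ge0$,
\[
  \E e^{\lambda F(x)}\le
  \exp\left(\lambda e^\lambda\,\frac{\sigma^2}{a^2}\,|\supp x|\right).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from
Lemmas~\ref{lem:threshold} and~\ref{lem:moment}]
Let $A\defeq T-\E T$, $\sigma^2\defeq Ln^{-1-\eps}$ and
$\lambda\defeq\eps\log n$, so that $e^\lambda\sigma^2=L/n$. Set
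\[
  K\defeq4Lr^2+\frac{4r+t}{\eps},\qquad D\defeq L+\frac{4(2r+t)}{\eps}.
\]

We first bound $F$. Let $x\in\calN$ have $k\ge1$ nonzero coordinates.
Lemma~\ref{lem:moment} with $a=\delta$ gives
$\E e^{\lambda F(x)}\le e^{4Lr^2\lambda k}$, so Markov's inequality yields
$\Pr(F(x)>Kk)\le n^{-(4r+t)k}$. A nonzero coordinate has $rn$ possible
positions and at most $2/\delta$ possible values. Since $2r\le n^r$, the number
of such $x$ is at most $(4r^2n^{3/2})^k\le n^{(4r-2)k}$. Hence
\begin{equation}\label{eq:good}
  F(x)\le K\,|\supp x|\qquad\text{for all }x\in\calN,
\end{equation}
except with probability at most $\sum_{k\ge1}n^{-(t+2)k}\le n^{-t}/3$.

Next we bound the fibers. We have $A_I^2/4\in[0,1]$, and
$e^{\lambda y}\le1+\lambda e^\lambda y$ for $y\in[0,1]$. Therefore
$\E e^{\lambda A_I^2/4}\le e^{\lambda L/(4n)}$. By independence and Markov's
inequality, the squared norm of a given fiber exceeds $D$ with probability at
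most $e^{\lambda(L-D)/4}=n^{-2r-t}$. There are $rn^{r-1}\le n^{2r}/2$ fibers,
so $\Phi(A)^2\le D$ except with probability at most $n^{-t}/2$.

Suppose that both events hold. For $x\in\calN$, we apply~\eqref{eq:good} to
each $\thr_s(x)$ and get
\[
  \int_0^\infty F(\thr_s(x))\diff s
  \le K\int_0^\infty\left|\{v:x_v^2>s\}\right|\diff s
  =K\sum_{v\in V}x_v^2\le Kr .
\]
Lemma~\ref{lem:threshold} now gives
$\normin A\le2r(D+K)\le9Lr^3+(24r^2+10rt)/\eps$, which is the tail bound.
Integrating it gives the expectation bound, because
$10r\int_0^\infty n^{-t}\diff t\le10r/\log2\le8r^2$.
\end{proof}

It remains to prove the two lemmas. Both use the fact that dividing $(x^I)^2$
by $\mu_I(x)$ deletes one of its factors, so that
\begin{equation}\label{eq:delete}
  \mu_I(x)\,w_I(x)^2=\frac{(x^I)^2}{\mu_I(x)}
  \le\sum_{v\in I}\left(x^{I\setminus\{v\}}\right)^2 .
\end{equation}

\subsection{Thresholding \texorpdfstring{(proof of Lemma~\ref{lem:threshold})}{}}

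Fix $x\in\calN$. An index $I\subseteq\supp x$ lies in the support of
$\thr_s(x)$ exactly when $s<\mu_I(x)$, and in that case
$w_I(\thr_s(x))=w_I(x)$. Integration over $s$ thus multiplies the term of
$F(x)$ indexed by $I$ by $\mu_I(x)$:
\[
  \int_0^\infty F(\thr_s(x))\diff s
  =\sum_IA_Ix^I-\sum_{I\subseteq\supp x}A_I^2\,\mu_I(x)\,w_I(x)^2 .
\]
By~\eqref{eq:delete}, the last sum is at most
\[
  \sum_{j=1}^r\ \sum_{(i_\ell)_{\ell\ne j}}
  \Bigg(\prod_{\ell\ne j}x_{\ell,i_\ell}^2\Bigg)
  \sum_{i_j=1}^nA_{i_1,\ldots,i_r}^2
  \le\Phi(A)^2\sum_{j=1}^r\prod_{\ell\ne j}\|x_\ell\|_2^2
  \le r\,\Phi(A)^2 .
\]
The claim follows from Lemma~\ref{lem:net}.\qed

\subsection{Exponential moment \texorpdfstring{(proof of Lemma~\ref{lem:moment})}{}}

For $v=(j,i)\in V$, we have
$\sum_{I\ni v}(x^{I\setminus\{v\}})^2=\prod_{\ell\ne j}\|x_\ell\|_2^2\le1$.
Since $\mu_I(x)\ge a^2$, inequality~\eqref{eq:delete} gives
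\[
  a^2\sum_{I\subseteq\supp x}w_I(x)^2
  \le\sum_{v\in\supp x}\ \sum_{I\ni v}\left(x^{I\setminus\{v\}}\right)^2
  \le|\supp x| .
\]
The variables $Z_I\defeq A_Iw_I(x)$ are independent and have mean zero, and we
have just shown that $\sum_I\E Z_I^2\le\sigma^2a^{-2}|\supp x|$. Apply
Lemma~\ref{lem:scalar} to each $Z_I$ and multiply the resulting bounds.\qed

\medskip
This completes the proofs of Theorems~\ref{thm:gap}, \ref{thm:sparse}
and~\ref{thm:main}.

\section{Extension to unbounded entries}\label{sec:extensions}

Theorem~\ref{thm:main} already holds for every order $r$. To remove the bound
on the entries, we truncate as in \cite[Section 4]{LP26}. For $M>0$, write
$T=T^{\le M}+T^{>M}$, where $T^{>M}_I\defeq T_I\mathbf 1_{|T_I|>M}$.

\begin{corollary}[Unbounded entries]\label{cor:unbounded}
Let $\eps\in(0,1)$ and $L\ge1$. Suppose that the entries of
$T\in(\R^n)^{\otimes r}$ are independent, integrable, and each nonzero with
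probability at most $Ln^{-1-\eps}$. Then
\[
  \E\normin{T-\E T}\lesssim\left(Lr^3+\frac{r^2}\eps\right)\E\|T\|_\infty .
\]
Moreover, for all $t>0$ and all positive $M\ge2\E\|T\|_\infty$,
\[
  \Pr\left(\normin{T-\E T}\gtrsim M\left(Lr^3+\frac{r(r+t)}\eps\right)\right)
  \le n^{-t}+\Pr(\|T\|_\infty>M).
\]
\end{corollary}

\begin{proof}
We may assume that $\E\|T\|_\infty>0$. Theorem~\ref{thm:main} applies to
$T^{\le M}/M$. For the other part, Lemma~\ref{lem:truncation} and the
inequality $\normin{\cdot}\le\|\cdot\|_1$ give
$\normin{\E T^{>M}}\le\E\normin{T^{>M}}\le M$. The expectation bound follows on
taking $M=2\E\|T\|_\infty$. The tail bound follows because $T^{>M}=0$ whenever
$\|T\|_\infty\le M$.
\end{proof}

\section{Tensors with identically distributed entries}\label{sec:iid}

In Section~\ref{sec:main}, one value of $\lambda$ served for all thresholds.
Lemma~\ref{lem:moment} improves as the threshold rises, and letting $\lambda$
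rise with it removes the need for sparsity.

\begin{theorem}[Entries of bounded variance]\label{thm:variance}
If $A\in(\R^n)^{\otimes r}$ has independent mean-zero entries of variance at
most $\sigma^2$, then
\[
  \E\normin A\le27r\,\max\left\{\sqrt{\E\Phi(A)^2},\ 2r\sigma\sqrt n\right\}.
\]
\end{theorem}

\begin{proof}
By scaling, assume that the maximum equals $1$. Then $\E\Phi(A)^2\le1$ and
$\sigma\le\delta$. For an integer $m\ge1$, let $\calN_m$ be the set of
$x\in\calN$ whose nonzero coordinates all have absolute value at least
$m\delta$, and put
\[
  R_m\defeq\max_{x\in\calN_m}\left(F(x)-\frac{6\|x\|_1}{m\delta}\right).
\]
We have $R_m\ge0$ because $0\in\calN_m$. Take $\lambda=\log(2m)$ and
$a=m\delta$ in Lemma~\ref{lem:moment}. For $x\in\calN_m$ we have
$|\supp x|\le\|x\|_1/(m\delta)$, so
$\E e^{\lambda F(x)}\le e^{2\lambda\|x\|_1/(m\delta)}$. By Jensen's inequality,
\[
  e^{\lambda\E R_m}\le\sum_{x\in\calN_m}(2m)^{-4\|x\|_1/(m\delta)}
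  \le\Bigg(1+2\sum_{j\ge m}(2m)^{-4j/m}\Bigg)^{rn}
  \le\exp\left(\frac{rn}{4m^3}\right).
\]
In the last step we grouped the $j$ into blocks of length $m$, which bounds the
inner sum by $m\sum_{q\ge1}(2m)^{-4q}\le1/(8m^3)$. As $\lambda\ge1/2$, it
follows that $\E R_m\le rn/(2m^3)$.

Now let $x\in\calN$. On the interval $(m-1)^2\delta^2\le s<m^2\delta^2$, which
has length at most $2m\delta^2$, the vector $\thr_s(x)$ equals a fixed
$y^{(m)}\in\calN_m$. A coordinate $v$ belongs to the support of $y^{(m)}$ for
exactly $|x_v|/\delta$ values of $m$. Hence
$\delta\sum_m\|y^{(m)}\|_1=\|x\|_2^2\le r$, and
\[
  \int_0^\infty F(\thr_s(x))\diff s
  \le\sum_{m\ge1}2m\delta^2\left(R_m+\frac{6\|y^{(m)}\|_1}{m\delta}\right)
  \le12r+2\delta^2\sum_{m\ge1}mR_m .
\]
The last term does not depend on $x$, and its expectation is at most
$\delta^2rn\sum_mm^{-2}\le1$. Lemma~\ref{lem:threshold} gives
$\E\normin A\le2r+2(12r+1)\le27r$.
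\end{proof}

We pass to arbitrary i.i.d.\ entries by the truncation argument of
\cite[Section 2]{LL26}.

\begin{proof}[Proof of Theorem~\ref{thm:seginer} from Theorem~\ref{thm:variance}]
Taking all test vectors but one to be standard basis vectors shows that
$\Phi(T)\le\normin T$. For the upper bound, let $n\defeq\max_jn_j$ and
$M\defeq2\E\|T\|_\infty\le2\E\Phi(T)$. The cases $n=1$ and $M=0$ are trivial.
Put $A\defeq T^{\le M}-\E T^{\le M}$. Then $T-A=T^{>M}-\E T^{>M}$, so
$\E\|T-A\|_1\le2M$ by Lemma~\ref{lem:truncation}. Both $\normin\cdot$ and
$\Phi$ are norms dominated by $\|\cdot\|_1$, and therefore
\[
  \E\normin T\le\E\normin A+2M,\qquad \E\Phi(A)\le\E\Phi(T)+2M .
\]
The entries of $A$ are bounded by $2M$ and have a common variance $\sigma^2$.
Considering one fiber of length $n$, and then using Lemma~\ref{lem:fibervar},
we find
\[
  \sigma\sqrt n\le\sqrt{\E\Phi(A)^2}\le\E\Phi(A)+2M\le9\,\E\Phi(T).
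\]
Pad $A$ with zeros to a tensor in $(\R^n)^{\otimes r}$, which changes neither
norm, and apply Theorem~\ref{thm:variance}.
\end{proof}

\begin{thebibliography}{BLM13}

\bibitem[Ben62]{Ben62}
G.~Bennett.
Probability inequalities for the sum of independent random variables.
\emph{J. Amer. Statist. Assoc.}, 57:33--45, 1962.

\bibitem[BLM13]{BLM13}
S.~Boucheron, G.~Lugosi, and P.~Massart.
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence}.
Oxford University Press, 2013.

\bibitem[Boe24]{Boe24}
M.~T. Boedihardjo.
Injective norm of random tensors with independent entries.
arXiv:2412.21193, 2024.

\bibitem[BT08]{BT08}
B.~Bercu and A.~Touati.
Exponential inequalities for self-normalized martingales with applications.
\emph{Ann. Appl. Probab.}, 18:1848--1869, 2008.

\bibitem[Del09]{Del09}
B.~Delyon.
Exponential inequalities for sums of weakly dependent variables.
\emph{Electron. J. Probab.}, 14:752--779, 2009.

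\bibitem[DW26]{DW26}
G.~Dai and K.~Wang.
Sharp injective norm bounds for inhomogeneous Gaussian tensors and sparse
extensions.
arXiv:2611.02813, 2026.

\bibitem[FKS89]{FKS89}
J.~Friedman, J.~Kahn, and E.~Szemer\'edi.
On the second eigenvalue of random regular graphs.
In \emph{Proc. 21st ACM STOC}, pages 587--598, 1989.

\bibitem[FO05]{FO05}
U.~Feige and E.~Ofek.
Spectral techniques applied to sparse random graphs.
\emph{Random Structures \& Algorithms}, 27(2):251--275, 2005.

\bibitem[FW95]{FW95}
J.~Friedman and A.~Wigderson.
On the second eigenvalue of hypergraphs.
\emph{Combinatorica}, 15:43--65, 1995.

\bibitem[LL26]{LL26}
Z.~Lin and H.~Lu.
Optimal fiber comparisons for random tensors.
arXiv:2610.39389, 2026. Also listed as \emph{Sharp fiber comparisons for random
tensors}.

\bibitem[LP26]{LP26}
K.~Lucca and L.~Pesenti.
Norm bounds for sparse random tensors and spectral gap of random hypergraphs.
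arXiv:2607.07308, 2026.

\bibitem[Seg00]{Seg00}
Y.~Seginer.
The expected norm of random matrices.
\emph{Combin. Probab. Comput.}, 9:149--166, 2000.

\bibitem[ZZ21]{ZZ21}
Z.~Zhou and Y.~Zhu.
Sparse random tensors: concentration, regularization and applications.
\emph{Electron. J. Stat.}, 15:2483--2516, 2021.

\bibitem[ZZ26]{ZZ26}
Z.~Zhou and Y.~Zhu.
Sharp spectral norm concentration and regularization of sparse random tensors.
arXiv:2609.20520, 2026.

\end{thebibliography}

\appendix
\section{Auxiliary lemmas}\label{sec:aux}

The two lemmas below are used only in Sections~\ref{sec:extensions}
and~\ref{sec:iid}. The first is a form of \cite[Lemma A.2]{LP26}, and both
proofs follow \cite[Section 2]{LL26}.

\begin{lemma}\label{lem:truncation}
If $T$ has independent integrable entries and $M\ge2\E\|T\|_\infty$ is
positive, then $\E\|T^{>M}\|_1\le M$.
\end{lemma}

\begin{proof}
Let $\Omega_I$ be the event that $|T_J|\le M$ for all $J\ne I$. It is
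independent of $T_I$, and $\Pr(\Omega_I)\ge1/2$ by Markov's inequality. The sum
$\sum_I|T^{>M}_I|\mathbf 1_{\Omega_I}$ has at most one nonzero term, so it is
at most $\|T\|_\infty$. Taking expectations gives
$\frac12\E\|T^{>M}\|_1\le\E\|T\|_\infty\le M/2$.
\end{proof}

\begin{lemma}\label{lem:fibervar}
If $A$ has independent entries in $[-b,b]$, then $\Var\Phi(A)\le b^2$.
\end{lemma}

\begin{proof}
Let $f\defeq\Phi(A)$, and let $f_I$ be the value of $\Phi$ after the entry
$A_I$ is set to zero. Since $f_I$ does not depend on $A_I$, the Efron--Stein
inequality \cite[Theorem 3.1]{BLM13} gives $\Var f\le\E\sum_I(f-f_I)^2$. Let
$S$ be the index set of a fiber of norm $f$. Then
$f^2-A_I^2\mathbf 1_{I\in S}\le f_I^2\le f^2$. If $f>0$, this implies
$0\le f-f_I\le A_I^2\mathbf 1_{I\in S}/f$, and so
\[
  \sum_I(f-f_I)^2\le\frac1{f^2}\sum_{I\in S}A_I^4\le b^2 .
\]
If $f=0$, the sum on the left vanishes.
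\end{proof}

\end{document}
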